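\documentclass{amsart}
\usepackage{amssymb}
\usepackage{xcolor}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=green!50!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{{\color{green!50!black}\emph{#1}}}
\newcommand{\defs}{\overset{\mathsf{def}}{=}}
\newcommand{\Camb}{\mathsf{Camb}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\Kb}{\mathsf{K}}
\newcommand{\Silt}{\mathsf{Silt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
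\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\st}{\operatorname{\mathsf{star}}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\wo}{w_{\circ}}

\title{Cambrian Lattices are Lattices of Torsion Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	N.~Reading attached a Cambrian lattice to every finite Coxeter group and every Coxeter element.  C.~Ingalls and H.~Thomas showed that in the simply-laced types these are the lattices of torsion classes of Dynkin quivers.  Finite-dimensional algebras with this property have since been found in all types except $H_{3}$ and $H_{4}$.  We prove that every Cambrian lattice is the lattice of torsion classes of a finite-dimensional algebra, over any field.  For this we construct, for every $m$, a bimodule over complete local rings whose iterated duals are free and whose ranks imitate the dihedral group of order $2m$.  As a consequence, the cluster complex and the noncrossing partition lattice of every finite Coxeter group come from a finite-dimensional algebra.
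\end{abstract}

\maketitle

\section{Introduction}

As a generalization of the Tamari lattice, N.~Reading introduced the \emph{Cambrian lattice} $\Camb(W,c)$ of a finite Coxeter group $W$ and a Coxeter element $c$~\cite{reading:cambrian,reading:sortable}.  Its Hasse diagram is the graph of the $W$-associahedron, and its elements correspond to the clusters and to the noncrossing partitions of $W$~\cite{reading:clusters}.  This combinatorial theory makes no difference between the crystallographic groups and the others.

Its counterpart in representation theory does.  In \cite{ingalls.thomas}, Ingalls and Thomas proved that the torsion classes of a Dynkin quiver, ordered by inclusion, form a Cambrian lattice.  The other crystallographic types arise from species, see \cite{ringel:catalan}, or from the algebras of Gei{\ss}, Leclerc and Schr{\"o}er~\cite{gls}.  The dihedral types are covered by the algebras with two simple modules constructed by Kase~\cite{kase} and by Aoki, Higashitani, Iyama, Kase and Mizuno~\cite{ahikm}.

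For $H_{3}$ and $H_{4}$ there are two substitutes.  Dowbor, Ringel and Simson showed that representation-finite hereditary artinian \emph{rings} are governed by finite Coxeter diagrams~\cite{drs}, and Schofield constructed the skew fields needed for an edge labeled $5$~\cite{schofield}.  These rings are not finite-dimensional over any field.  Alternatively, one can unfold to a quiver of type $D_{6}$ or $E_{8}$ and keep track of an additional action on its representations, as Duffield and Tumarkin~\cite{duffield.tumarkin} and Elias and Heng~\cite{elias.heng} do.  To our knowledge, it has remained open whether these two types occur for ordinary finite-dimensional algebras.

Our main result says that they do.  We write $\tors A$ for the lattice of \defn{torsion classes} of $A$, that is, of classes of finite-dimensional $A$-modules closed under quotients and extensions.  The proof is completed in Section~\ref{sec:cambrian}, and it treats all types at once.

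\begin{theorem}\label{thm:main}
	Let $k$ be a field, let $W$ be a finite Coxeter group and let $c$ be a Coxeter element of $W$.  There exists a finite-dimensional $k$-algebra $A$ such that $\tors A\cong\Camb(W,c)$.
\end{theorem}

In Section~\ref{sec:bimodules}, we construct a replacement for Schofield's bimodule.  It lives over complete local rings with residue field $k$, and it exists for every edge label.  We obtain it as an inverse limit, by rotating a small triangular algebra infinitely often.  In Section~\ref{sec:species}, we place such bimodules on the Coxeter diagram and show that the resulting algebra admits reflection functors.  This algebra is infinite-dimensional in general, but unlike a skew field of infinite dimension it has many finite-dimensional quotients.  In Section~\ref{sec:cambrian}, we show that a sufficiently large quotient has the desired lattice, up to duality.  We end with the consequences for bricks and wide subcategories.

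\section{Preliminaries}

\subsection{Simplicial Spheres}

Consider a simplicial complex whose facets have $n$ vertices.  A \defn{ridge} is a face with $n-1$ vertices, and two distinct facets are related by a \defn{flip} if they share a ridge.  The \defn{star} of a face $F$ is the subcomplex $\st(F)$ generated by the facets containing $F$.  In a shellable sphere, every ridge lies in exactly two facets, and any two facets of $\st(F)$ are connected by flips within $\st(F)$.

\subsection{Cambrian Lattices}

Let $W$ be a finite Coxeter group of rank $n$ with longest element $\wo$.  For simple generators $s$ and $t$, we denote the order of $st$ by $m(s,t)$.  We regard a Coxeter element as a word $c=s_{1}s_{2}\cdots s_{n}$ that lists the simple generators in some order.  The \defn{$c$-sorting word} $\wo(c)$ is the lexicographically first subword of $ccc\cdots$ that is a reduced word for $\wo$.  It uses all of the first copy of $c$, and the sets of letters taken from consecutive copies decrease under inclusion~\cite{reading:clusters}.

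Let $Q_{c}$ be the concatenation of $c$ and $\wo(c)$.  We write $(s,0),(s,1),\ldots$ for the positions of the letter $s$ in $Q_{c}$, from left to right.  The \defn{index} of a position is
\begin{displaymath}
	\ind(s_{j},i)\defs in+j.
\end{displaymath}
Indices increase from left to right.  The \defn{cluster complex} $\Delta(c)$ consists of the sets of positions whose complement in $Q_{c}$ contains a reduced word for $\wo$.  By \cite{cls}, it is isomorphic to the usual cluster complex on almost positive roots, where the facet $\bigl\{(s_{1},0),\ldots,(s_{n},0)\bigr\}$ corresponds to the negative simple roots.  We need the following facts.

\begin{proposition}[\cite{cls,knutson.miller,pilaud.stump,reading.speyer}]\label{prop:cluster_facts}
	Let $c=s_{1}s_{2}\cdots s_{n}$ and $s=s_{1}$.
	\begin{enumerate}[\rm (i)]
		\item $\Delta(c)$ is a shellable sphere of dimension $n-1$.  For $n=2$, it is the cycle that runs through the $m(s_{1},s_{2})+2$ positions in order.
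		\item There is an isomorphism $\Delta(c)\to\Delta(s_{2}\cdots s_{n}s_{1})$ that sends $(s,i)$ to $(s,i-1)$ for $i\geq 1$, and $(t,i)$ to $(t,i)$ for $t\neq s$.
		\item The link of $(s,0)$ is isomorphic to the cluster complex $\Delta(s_{2}\cdots s_{n})$ of the parabolic subgroup, where $(t,0)$ corresponds to $(t,0)$ for $t\neq s$.
		\item Orient each flip so that it replaces a vertex by one of larger index.  The resulting directed graph on the facets is the Hasse diagram of $\Camb(W,c)$.
	\end{enumerate}
\end{proposition}

The reader may take (iv) as the definition of the \defn{Cambrian lattice}.  The next observation fails in rank two.

\begin{lemma}\label{lem:triangle}
	Let $n\geq 3$, and let $v$ be a neighbor of $(s_{1},0)$ in $\Delta(c)$ with $\ind(v)>2$.  There exists a vertex $u$ with $1<\ind(u)<\ind(v)$ such that $\bigl\{(s_{1},0),u,v\bigr\}$ is a face.
\end{lemma}
\begin{proof}
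	If $\ind(v)\leq n$, then take $u=(s_{2},0)$.  Otherwise, delete $(s_{1},0)$ and $v$ from $Q_{c}$.  Read the remaining word from right to left, and keep a letter whenever the kept letters still form a reduced word.  This computes the Demazure product, which is $\wo$ because the remaining word contains a reduced word for $\wo$~\cite{knutson.miller}.  Hence $n-2\geq 1$ positions are discarded, and together with $(s_{1},0)$ and $v$ they form a facet.  The letters to the right of $v$ form a suffix of the reduced word $\wo(c)$, so all of them are kept.  Any discarded position thus serves as $u$.
\end{proof}

\subsection{Two-Term Complexes}

We fix a field $k$.  Let $\Lambda$ be a $k$-algebra with Jacobson radical $J$ and orthogonal idempotents $e_{1},\ldots,e_{n}$ that sum to $1$ and give a basis of $\Lambda/J\cong k^{n}$.  We use right modules and set $P_{i}\defs e_{i}\Lambda$, so that $\Hom(P_{i},P_{j})=e_{j}\Lambda e_{i}$.  Let $\Kb(\Lambda)$ be the homotopy category of bounded complexes of finitely generated projective modules.  The \defn{class} of a complex is the alternating sum of its terms in the free abelian group on $P_{1},\ldots,P_{n}$.

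An object of $\Kb(\Lambda)$ is \defn{two-term} if it is isomorphic to a complex $d_{X}\colon X^{-1}\to X^{0}$.  Two-term objects are closed under extensions.  We always choose the complex \defn{minimal}, which means that $d_{X}$ has entries in $J$.  For two-term $X$ and $Y$ we have
\begin{equation}\label{eq:ext}
	\Hom\bigl(X,Y[1]\bigr)=\frac{\Hom(X^{-1},Y^{0})}{\Hom(X^{0},Y^{0})\,d_{X}+d_{Y}\Hom(X^{-1},Y^{-1})}.
\end{equation}
We call $X$ \defn{rigid} if $\Hom\bigl(X,X[1]\bigr)=0$.  Every map in the denominator of \eqref{eq:ext} has entries in $J$.  Thus, no $P_{i}$ occurs in both terms of a rigid complex, and the class determines the terms.

The \defn{silting complex} $\Silt(\Lambda)$ has as vertices the isomorphism classes of rigid two-term objects with local endomorphism ring.  A set of vertices is a face if its direct sum is rigid, and we identify the face with this sum.

\begin{theorem}[\cite{air,aihara.iyama,dij}]\label{thm:silting_facts}
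	Let $A$ be a finite-dimensional algebra as above.
	\begin{enumerate}[\rm (i)]
		\item Every facet of $\Silt(A)$ has $n$ vertices, and every ridge lies in exactly two facets.
		\item The facets are partially ordered by setting $T\geq T'$ if $\Hom\bigl(T,T'[1]\bigr)=0$.  The covering pairs are the flips.  The greatest element is $A$, and every facet other than $A[1]$ covers some facet.
		\item For a flip $U\oplus X>U\oplus Y$ there is a triangle $X\to U'\to Y\to X[1]$ whose first map is a minimal left $\add U$-approximation.
		\item A finite, nonempty set of facets that is closed under flips contains all facets.  If such a set exists, then $\Silt(A)$ is a shellable sphere and the poset of facets is isomorphic to $\tors A$.
	\end{enumerate}
\end{theorem}

\subsection{Pseudocompact Algebras}

We call a topological vector space \defn{pseudocompact} if it is the inverse limit of a sequence of finite-dimensional discrete spaces.  Such sequences satisfy the Mittag-Leffler condition.  Therefore, taking their limits is exact, and the image of the limit in a given term equals the image of any sufficiently late term.  A continuous linear bijection of pseudocompact spaces is a homeomorphism.

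An algebra $\Lambda$ is pseudocompact if it is so as a vector space and its multiplication is continuous.  Open subspaces have finite codimension, so every open subspace contains $\Lambda V$ for some open subspace $V$, and likewise on the other side.  Hence $\Lambda$ is the limit of a sequence of finite-dimensional quotient algebras.

\begin{lemma}\label{lem:reduction}
	Let $\Lambda$ be pseudocompact with $J$ open, and let $\Gamma$ be a finite subcomplex of $\Silt(\Lambda)$.  There exists an open ideal $I\subseteq J$ such that reduction modulo $I$ embeds $\Gamma$ into $\Silt(\Lambda/I)$.  Moreover, reduction preserves the vanishing of $\Hom\bigl(X,Y[1]\bigr)$ for two-term $X$ and $Y$.
\end{lemma}
\begin{proof}
	The last claim follows from \eqref{eq:ext}.  Choose open ideals $J=I_{0}\supseteq I_{1}\supseteq\cdots$ with $\Lambda=\varprojlim\Lambda/I_{j}$.  For vertices $X,Y$ of $\Gamma$, let $C_{j}$ be the space of chain maps $X/XI_{j}\to Y/YI_{j}$.  Then $C=\varprojlim C_{j}$ is the space of chain maps $X\to Y$.  Take $j$ so large that $C_{j}$ and $C$ have the same image in $C_{0}$, for all of the finitely many pairs $X,Y$.

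	Let $X=Y$.  Null-homotopic maps vanish modulo $J$, so this image is a quotient of the local ring $\End(X)$.  Since $C_{j}\to C_{0}$ has nilpotent kernel, $C_{j}$ is local.  Thus, the reduction of $X$ is a vertex.  If the reductions of $X$ and $Y$ are isomorphic, then some element of $C_{j}$, and hence some element of $C$, is invertible modulo $J$.  This implies $X\cong Y$.
\end{proof}

\begin{corollary}\label{cor:two_completions}
	For $\Lambda$ as in Lemma~\ref{lem:reduction}, a face of $\Silt(\Lambda)$ with $n-1$ vertices lies in at most two faces with $n$ vertices.
\end{corollary}

\section{Periodic Bimodules}
	\label{sec:bimodules}

A \defn{complete local algebra} is an inverse limit of a sequence of finite-dimensional local $k$-algebras with residue field $k$.  Let $R$ and $S$ be two such algebras.  An $(S,R)$-bimodule $M$ is \defn{free of rank $x$} if it has a finite basis $u_{1},\ldots,u_{x}$ as a left $S$-module, and the homomorphism
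\begin{equation}\label{eq:structure_map}
	R\to\Mat_{x}(S),\quad f\mapsto g,\qquad\text{where}\quad u_{i}f=\sum_{j}g_{ij}u_{j},
\end{equation}
is continuous.  Its \defn{dual} is the $(R,S)$-bimodule $M^{\vee}\defs\Hom_{S}(M,S)$.  Concretely, $M^{\vee}$ is the space of columns $S^{x}$, on which $f\in R$ acts through the matrix $g$.  There is no reason for $M^{\vee}$ to be free over $R$.

Let $m\geq 2$.  We say that $M$ has \defn{period $m$} if all of $M,M^{\vee},M^{\vee\vee},\ldots$ are free, and their ranks $x_{1},x_{2},x_{3},\ldots$ have the following property: the vectors
\begin{equation}\label{eq:recursion}
	z_{0}\defs(1,0),\qquad z_{1}\defs(0,1),\qquad z_{p+1}\defs x_{p}z_{p}-z_{p-1}
\end{equation}
satisfy $z_{p+m}=-z_{p}$ for all $p$, and $z_{0},\ldots,z_{2m-1}$ are distinct.  This is modeled on the dimension sequences of \cite{drs}.  If $M$ has period $m$, then so does $M^{\vee}$.

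\begin{example}\label{ex:small_periods}
	The zero bimodule has period $2$.  The $(R,R)$-bimodule $R$ has period $3$.
\end{example}

If $R$ and $S$ are finite-dimensional, then counting dimensions gives $x_{p}=x_{p+2}$, which forces $m\in\{2,3,4,6\}$.  The goal of this section is to show that this restriction disappears in the limit.

\begin{theorem}\label{thm:bimodule}
	For every $m\geq 3$, there exist complete local algebras $R,S$ and an $(S,R)$-bimodule of period $m$.
\end{theorem}

\subsection{Chains over Triangular Algebras}

We call a finite-dimensional algebra $A$ \defn{triangular} if $n=2$ and $\Hom(P_{2},P_{1})=0$.  An \defn{$m$-chain} over $A$ is a path
\begin{displaymath}
	Y_{0}=P_{1},\quad Y_{1}=P_{2},\quad Y_{2},\quad\ldots,\quad Y_{m-1},\quad Y_{m}=P_{1}[1],\quad Y_{m+1}=P_{2}[1]
\end{displaymath}
of distinct vertices in $\Silt(A)$.  By Theorem~\ref{thm:silting_facts}(ii), the facets $Y_{p}\oplus Y_{p+1}$ decrease: the first one is greatest, and each one except the last covers one of its two neighbors.  We extend the chain to all $p\in\mathbb{Z}$ by $Y_{p+m}\defs Y_{p}[1]$.  Theorem~\ref{thm:silting_facts}(iii) then gives triangles
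\begin{equation}\label{eq:exchange}
	Y_{p-1}\to Y_{p}^{x_{p}}\to Y_{p+1}\to Y_{p-1}[1]\qquad(p\in\mathbb{Z})
\end{equation}
whose first maps are minimal left $\add Y_{p}$-approximations.

\begin{lemma}\label{lem:initial_chain}
	For every $m\geq 3$, some triangular algebra has an $m$-chain in which $Y_{i+1}$ has class $(-i,1)$ for $0\leq i\leq m-2$, and every $\End(Y_{p})$ has residue field $k$.
\end{lemma}
\begin{proof}
	Let $\ell=m-2$, and let $S$ be the algebra of lower triangular $\ell\times\ell$-matrices with constant diagonal.  Define $A$ by $\End(P_{1})=k$, $\End(P_{2})=S$ and $\Hom(P_{1},P_{2})=k^{\ell}$.  For $0\leq i\leq\ell$, let $Y_{i+1}$ be the complex $P_{1}^{i}\to P_{2}$ given by the first $i$ unit vectors.  As these are linearly independent, $Y_{i+1}$ is indecomposable.  Its endomorphism ring maps to $S$, and hence to $k$.

	By \eqref{eq:ext}, $\Hom\bigl(Y_{i+1},Y_{j+1}[1]\bigr)$ is a quotient of the space of $\ell\times i$-matrices.  We divide by the matrices supported on the first $j$ rows, and by those which consist of the first $i$ columns of an element of $S$.  If $i\leq j+1$, then outside the first $j$ rows there is no entry above the diagonal and at most one entry on it, so the quotient is zero.  Thus, $Y_{i}\oplus Y_{i+1}$ is rigid for $1\leq i\leq\ell$.  Finally, $Y_{\ell+1}\oplus P_{1}[1]$ is rigid, because the $\ell$ unit vectors span $k^{\ell}$.
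\end{proof}

The next lemma is a form of the rotation construction of \cite{ahikm}.  We include a proof, since we need the functor that comes with it.

\begin{lemma}\label{lem:rotation}
	Let $(Y_{p})$ be an $m$-chain over a triangular algebra $A$, where $m\geq 3$.  There exist a triangular algebra $A'$ with an $m$-chain $(Y'_{p})$ and a $k$-linear triangle functor $F\colon\Kb(A')\to\Kb(A)$ such that $F(Y'_{p})\cong Y_{p+1}$ for all $p$.
\end{lemma}
\begin{proof}
	Write $S=\End(P_{2})$ and $M=\Hom(P_{1},P_{2})$, and let $\mathfrak{n}$ be the radical of $S$.  By \eqref{eq:exchange}, $Y_{2}$ is a complex $u\colon P_{1}\to P_{2}^{x}$, where the entries of $u$ give a basis of $M/\mathfrak{n}M$.  Define $A'$ by
	\begin{displaymath}
		\End(P'_{1})=\End(Y_{1}),\quad\End(P'_{2})=\End(Y_{2}),\quad\Hom(P'_{1},P'_{2})=\Hom(Y_{1},Y_{2}),
	\end{displaymath}
	and $\Hom(P'_{2},P'_{1})=0$.  Since $\Hom(P_{2},P_{1})=0$, there are no nonzero homotopies between these complexes.  Thus, $\End(Y_{2})$ maps to $\End(P_{1})$ and has residue field $k$, and $T=Y_{1}\oplus Y_{2}$ is a complex of $(A',A)$-bimodules.  The functor $F=-\otimes_{A'}T$ sends $P'_{i}$ to $Y_{i}$.

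	\medskip

	\underline{Claim}: For $2\leq p\leq m+1$, the object $Y_{p}$ is the cone of a map from a power of $Y_{1}$ to a power of $Y_{2}$.

	This is clear for $Y_{m+1}=Y_{1}[1]$.  The other objects have the form $d\colon P_{1}^{a}\to P_{2}^{b}$ with $a\geq 1$, because they are rigid and indecomposable.  We show that the rows $d_{1},\ldots,d_{b}\in M^{a}$ of $d$ are linearly independent modulo $\mathfrak{n}M^{a}$.  If not, then we may assume that $d_{1}\in\mathfrak{n}M^{a}$.  By rigidity, every $b\times a$-matrix over $M$ has the form $\alpha d+d\beta$.  Comparing first rows gives
	\begin{displaymath}
		M^{a}=Sd_{2}+\cdots+Sd_{b}+\mathfrak{n}M^{a}.
	\end{displaymath}
	By Nakayama's Lemma, $d_{1}\in Sd_{2}+\cdots+Sd_{b}$.  Then $P_{2}$ is a summand of $Y_{p}$, which is impossible.

	It follows that $d=\psi\circ u^{\oplus a}$ for a split epimorphism $\psi\colon P_{2}^{xa}\to P_{2}^{b}$.  The octahedral axiom yields a triangle that starts with $Y_{2}^{a}\to Y_{p}\to\cone(\psi)\cong Y_{1}^{xa-b}[1]$.  This proves the claim.

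	\medskip

	For $1\leq p\leq m$, we thus find a complex $Y'_{p}$, with a power of $P'_{1}$ in degree $-1$ and a power of $P'_{2}$ in degree $0$, such that $F(Y'_{p})\cong Y_{p+1}$.  Here $Y'_{1}=P'_{2}$ and $Y'_{m}=P'_{1}[1]$.  A nonzero summand of $Y'_{p}$ has nonzero class, and $F$ is injective on classes.  Hence $Y'_{p}$ is indecomposable.

	Let $X$ and $Y$ be two of these complexes.  As $\Hom\bigl(T,T[i]\bigr)=0$ for $i>0$, the long exact sequences show that $\Hom\bigl(FX,FY[1]\bigr)$ is given by the right side of \eqref{eq:ext}, with $F$ applied to all terms.  This expression involves no maps from $Y_{2}$ to $Y_{1}$, so it is isomorphic to $\Hom\bigl(X,Y[1]\bigr)$.  Therefore, $Y'_{p}\oplus Y'_{p+1}$ is rigid for $1\leq p<m$.  We add $Y'_{0}=P'_{1}$ and $Y'_{m+1}=P'_{2}[1]$.  The vertices are distinct, since their images $Y_{1},\ldots,Y_{m+2}$ are.
\end{proof}

\subsection{Passing to the Limit}

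Each rotation removes the backward maps at one place of the chain, and may create new ones elsewhere.  In the inverse limit, they are absent at all places simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:bubble}]
	Let $A_{0}$ be the algebra of Lemma~\ref{lem:initial_chain}.  Applying Lemma~\ref{lem:rotation} repeatedly, we get algebras $A_{t}$ with $m$-chains $(Y^{t}_{p})$ and functors $F_{t}\colon\Kb(A_{t+1})\to\Kb(A_{t})$.  Set $X^{t}_{p}\defs Y^{t}_{p-t}$, and fix isomorphisms $F_{t}(X^{t+1}_{p})\cong X^{t}_{p}$.  We may then define
	\begin{displaymath}
		\Hom\bigl(X_{p},X_{q}[i]\bigr)\defs\varprojlim_{t}\Hom\bigl(X^{t}_{p},X^{t}_{q}[i]\bigr),
	\end{displaymath}
	with termwise composition.  If $t\equiv p\pmod{m}$, then $X^{t}_{p}$ and $X^{t}_{p+1}$ are, up to a common shift, the projectives $P_{1}$ and $P_{2}$ of $A_{t}$.  This happens for infinitely many $t$, so
	\begin{equation}\label{eq:no_backward}
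		\Hom\bigl(X_{p+1},X_{p}[i]\bigr)=0\qquad\text{for all}\;p,i\in\mathbb{Z}.
	\end{equation}
	The local algebra $\End(X^{t}_{p})$ maps to $\End(X^{0}_{p})$, so its residue field is $k$.  Thus, $E_{p}\defs\End(X_{p})$ is a complete local algebra, and $M_{p}\defs\Hom(X_{p},X_{p+1})$ is an $(E_{p+1},E_{p})$-bimodule.

	Fix $p$, and let $x=x_{p}$ be the multiplicity in \eqref{eq:exchange} for $A_{0}$.  Let $\Theta_{t}$ be the set of triples $(u,v,w)$ that form a triangle
	\begin{displaymath}
		X^{t}_{p-1}\xrightarrow{\;u\;}\bigl(X^{t}_{p}\bigr)^{x}\xrightarrow{\;v\;}X^{t}_{p+1}\xrightarrow{\;w\;}X^{t}_{p-1}[1].
	\end{displaymath}
	It contains the triangle \eqref{eq:exchange} for $A_{t}$, whose multiplicity equals $x$ by a comparison of classes in $\Kb(A_{0})$.  The functor $F_{t}$ maps $\Theta_{t+1}$ to $\Theta_{t}$.

	\medskip

	\underline{Claim 1}: The limit of the sets $\Theta_{t}$ is nonempty.

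	In any such triangle, $u$ is a left approximation because $\Hom\bigl(X^{t}_{p+1},X^{t}_{p}[1]\bigr)=0$.  It is minimal, since it has the same target as a minimal one.  Hence $\Theta_{t}$ is a single orbit of the unit group $G_{t}$ of $\End\bigl((X^{t}_{p})^{x}\bigr)\times\End(X^{t}_{p+1})$.  Units lift along surjections of finite-dimensional algebras.  For $t'\geq t$, the image of $G_{t'}$ in $G_{t}$ is therefore the unit group of the image subalgebra, and it is constant for large $t'$.  The images of the sets $\Theta_{t'}$ in $\Theta_{t}$ are then nested orbits of one group, so they are eventually constant, too.  This is the Mittag-Leffler condition, and the claim follows.

	\medskip

	\underline{Claim 2}: $M_{p-1}$ is free of rank $x$, and $M_{p-1}^{\vee}\cong M_{p}$ along an isomorphism $E_{p-1}\cong E_{p+1}$ of topological algebras.

	Choose $(u,v,w)$ in the limit.  The associated long exact sequences remain exact in the limit.  By \eqref{eq:no_backward}, the following four maps are bijective:
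	\begin{align*}
		\Hom(X_{p}^{x},X_{p}) & \to M_{p-1}, & a & \mapsto au,\\
		\Hom(X_{p},X_{p}^{x}) & \to M_{p}, & b & \mapsto vb,\\
		E_{p+1} & \to\Hom\bigl(X_{p+1},X_{p-1}[1]\bigr), & h & \mapsto wh,\\
		E_{p-1} & \to\Hom\bigl(X_{p+1},X_{p-1}[1]\bigr), & f & \mapsto f[1]w.
	\end{align*}
	They are continuous, and thus homeomorphisms.  The first shows that $M_{p-1}$ is free on the entries of $u$.  The last two define an isomorphism $\gamma\colon E_{p-1}\to E_{p+1}$ of topological algebras by $w\gamma(f)=f[1]w$.

	Let $f\in E_{p-1}$, and let $g$ be its matrix as in \eqref{eq:structure_map}, so that $gu=uf$.  For each $t$, the pair $(f,g)$ extends to a morphism of triangles.  The possible third maps form a nonempty affine space of finite dimension, so the limit of these spaces is nonempty.  We obtain $h\in E_{p+1}$ with $hv=vg$ and $wh=f[1]w$.  Then $h=\gamma(f)$, and $\gamma(f)vb=vgb$ for every column $b$.  The second bijection above is thus an isomorphism of bimodules $M_{p-1}^{\vee}\to M_{p}$.

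	\medskip

	By Claim~2, the iterated duals of $M_{0}$ are $M_{1},M_{2},\ldots$, and the ranks of $M_{0},M_{1},\ldots$ are $x_{1},x_{2},\ldots$.  By \eqref{eq:exchange}, the vector $z_{p}$ of \eqref{eq:recursion} is the class of $Y^{0}_{p}$.  Hence $z_{p+m}=-z_{p}$, and $z_{0},\ldots,z_{2m-1}$ are the vectors $\pm(1,0)$ and $\pm(-i,1)$ for $0\leq i\leq m-2$.  We conclude that $M_{0}$ has period $m$.
\end{proof}

\begin{example}\label{ex:pentagon}
	For $m=5$, the ranks are $1,2,2,1,3$, repeated periodically.
\end{example}

\section{Species over Complete Local Algebras}
	\label{sec:species}

Let $c=s_{1}s_{2}\cdots s_{n}$.  A \defn{species of type $(W,c)$} consists of
\begin{itemize}
	\item a complete local algebra $R_{s}$ for every simple generator $s$, and
	\item an $(R_{t},R_{s})$-bimodule $M_{ts}$ of period $m(s,t)$ whenever $s$ precedes $t$ in $c$ and $m(s,t)\geq 3$.
\end{itemize}
We identify a species with its tensor algebra $\Lambda$.  Recall that the Coxeter diagram is a forest, and orient its edges from earlier to later letters.  Then $\End(P_{s})=R_{s}$.  For $s\neq t$, the space $\Hom(P_{s},P_{t})$ is the tensor product of the bimodules along the directed path from $s$ to $t$, and it is zero if there is no such path.  In particular, it is a finite power of $R_{t}$.  Since the maps \eqref{eq:structure_map} are continuous, $\Lambda$ is pseudocompact.  Its radical is open, with quotient $k^{n}$.

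\begin{corollary}\label{cor:species_exist}
	Species of every type $(W,c)$ exist.
\end{corollary}
\begin{proof}
	We may assume that the Coxeter diagram is a tree.  It has at most one edge with a label $m\geq 4$.  If there is none, then take $k$ for all algebras and bimodules.  Otherwise, put the $(S,R)$-bimodule of Theorem~\ref{thm:bimodule} on this edge.  Take $R$ for all algebras and bimodules on the side of its earlier endpoint, and $S$ on the other side.  This works by Example~\ref{ex:small_periods}.
\end{proof}

For the rest of this section, let $\Lambda$ be a species of type $(W,c)$ and let $s=s_{1}$.  Replacing every $M_{ts}$ by its dual produces a species $\Lambda'$ of type $(W,s_{2}\cdots s_{n}s_{1})$, the \defn{reflection} of $\Lambda$.  Bases of the bimodules $M_{ts}$ define a two-term complex
\begin{displaymath}
	Z\defs\bigl(P_{s}\xrightarrow{\;u\;}B\bigr),\qquad\text{where}\quad B\defs\bigoplus_{t}P_{t}^{\operatorname{rank}M_{ts}}.
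\end{displaymath}
Freeness is what is needed to imitate the reflection functors of \cite{bgp,apr}.

\begin{lemma}\label{lem:equivalence}
	There is a triangle equivalence $\Kb(\Lambda')\to\Kb(\Lambda)$ that sends $P'_{s}$ to $Z$, and $P'_{r}$ to $P_{r}$ for $r\neq s$.
\end{lemma}
\begin{proof}
	Let $r\neq s$.  We have $\Hom(P_{r},P_{s})=0$.  Moreover, composition with $u$ is a bijection $\Hom(B,P_{r})\to\Hom(P_{s},P_{r})$, because $e_{r}\Lambda e_{s}=\bigoplus_{t}e_{r}\Lambda e_{t}\otimes_{R_{t}}M_{ts}$.  For all $i\in\mathbb{Z}$, this gives
	\begin{align*}
		\Hom\bigl(Z,P_{r}[i]\bigr) & =0,\\
		\Hom\bigl(P_{r},Z[i]\bigr) & \cong\Hom\bigl(P_{r},B[i]\bigr),\\
		\Hom\bigl(Z,Z[i]\bigr) & \cong\Hom\bigl(Z,P_{s}[i+1]\bigr)\cong\Hom\bigl(P_{s},P_{s}[i]\bigr).
	\end{align*}
	Since $T=Z\oplus\bigoplus_{r\neq s}P_{r}$ generates $\Kb(\Lambda)$, it is a tilting complex.  The endomorphism of $Z$ that corresponds to $f\in R_{s}$ acts on $B$ through the matrices \eqref{eq:structure_map}.  Hence
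	\begin{displaymath}
		\Hom(P_{r},Z)\cong\bigoplus_{t}M_{ts}^{\vee}\otimes_{R_{t}}e_{t}\Lambda e_{r},
	\end{displaymath}
	compatibly with composition.  Thus $\End(T)\cong\Lambda'$, and Rickard's theorem~\cite{rickard} applies.
\end{proof}

From now on, we identify $\Kb(\Lambda')$ with $\Kb(\Lambda)$.

\begin{proposition}\label{prop:reflection}
	There is an isomorphism $\Silt(\Lambda)\to\Silt(\Lambda')$ that sends $P_{s}$ to $Z[1]$ and fixes all other vertices.
\end{proposition}
\begin{proof}
	Let $X\not\cong P_{s}$ be a vertex of $\Silt(\Lambda)$.  If $P_{s}$ occurred in $X^{0}$, then it would not occur in $X^{-1}$, and it would split off because $\Hom(P_{r},P_{s})=0$ for $r\neq s$.  So $X$ is an iterated extension of copies of $P_{r}$ and $P_{r}[1]$ for $r\neq s$, and of $P_{s}[1]$.  The last object is the cone of $B\to Z$.  Hence all of these objects are two-term over $\Lambda'$, and so is $X$.  Symmetrically, a vertex of $\Silt(\Lambda')$ other than $Z[1]$ has no copy of $Z$ in degree $-1$, and it is therefore two-term over $\Lambda$.  Since $\Hom\bigl(Z,P_{s}[1]\bigr)\neq 0$, the object $P_{s}$ is not two-term over $\Lambda'$, and $Z[1]$ is not two-term over $\Lambda$.  We thus have a bijection on vertices.

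	It remains to compare the neighbors of $P_{s}$ and $Z[1]$.  Let $X$ be as above, and let $a$ be the multiplicity of $P_{s}$ in $X^{-1}$.  Then $\Hom\bigl(X,P_{s}[1]\bigr)\cong R_{s}^{a}$, and
	\begin{displaymath}
		\Hom\bigl(Z[1],X[1]\bigr)\cong\Hom\bigl(Z,P_{s}^{a}[1]\bigr)\cong R_{s}^{a}.
	\end{displaymath}
	The groups $\Hom\bigl(P_{s},X[1]\bigr)$ and $\Hom\bigl(X,Z[2]\bigr)$ vanish for degree reasons.  Therefore, each of $X\oplus P_{s}$ and $X\oplus Z[1]$ is rigid if and only if $a=0$.
\end{proof}

\section{Realizing $\Camb(W,c)$}
	\label{sec:cambrian}

\subsection{The Cluster Complex inside $\Silt(\Lambda)$}

Let $\Lambda$ be a species of type $(W,c)$.  We read the subscripts of the letters modulo $n$, and set $c^{(p)}\defs s_{p}s_{p+1}\cdots s_{p+n-1}$ for $p\geq 1$.  Reflecting $p-1$ times gives a species $\Lambda^{(p)}$ of type $\bigl(W,c^{(p)}\bigr)$.  Propositions~\ref{prop:cluster_facts}(ii) and \ref{prop:reflection} yield isomorphisms
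\begin{equation}\label{eq:identifications}
	\Delta(c)\cong\Delta\bigl(c^{(p)}\bigr)\qquad\text{and}\qquad\Silt(\Lambda)\cong\Silt\bigl(\Lambda^{(p)}\bigr).
\end{equation}
Let $Z_{p}\in\Kb(\Lambda)$ be the projective of $\Lambda^{(p)}$ at its first letter $s_{p}$.  We denote by $v_{p}$ the vertex of $\Delta(c)$ that corresponds to $(s_{p},0)$ under \eqref{eq:identifications}, and by $\xi_{p}$ the vertex of $\Silt(\Lambda)$ that corresponds to $Z_{p}$.  Then
\begin{displaymath}
	C_{p}\defs\{v_{p},\ldots,v_{p+n-1}\}\qquad\text{and}\qquad D_{p}\defs\{\xi_{p},\ldots,\xi_{p+n-1}\}
\end{displaymath}
are faces with $n$ vertices.  They correspond to the first $n$ positions for $c^{(p)}$ and to the projectives of $\Lambda^{(p)}$.  We have $v_{p+n}\neq v_{p}$ and $\xi_{p+n}\neq\xi_{p}$.  By Proposition~\ref{prop:cluster_facts}(ii), the index of a vertex $v$ is the least $p$ with $v=v_{p}$.  Let $N$ be the largest index.

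\begin{theorem}\label{thm:embedding}
	There is an injective simplicial map $\Phi\colon\Delta(c)\to\Silt(\Lambda)$ with $\Phi(v_{p})=\xi_{p}$ for $p\leq N$.  Moreover, $\Lambda$ has a finite-dimensional quotient $A$ for which $\Phi$ induces an isomorphism $\Delta(c)\cong\Silt(A)$.
\end{theorem}

The periods of the bimodules enter only through the case of rank two.

\begin{lemma}\label{lem:rank_two}
	The map $\Phi$ of Theorem~\ref{thm:embedding} exists if $n\leq 2$.
\end{lemma}
\begin{proof}
	For $n=1$, we have $\xi_{1}=\Lambda$ and $\xi_{2}=\Lambda[1]$.  Let $n=2$ and $m=m(s_{1},s_{2})$, so that $N=m+2$.  By Lemma~\ref{lem:equivalence}, the class of $Z_{p}$ is the vector $z_{p-1}$ of \eqref{eq:recursion}.  The $r$-th reflection replaces the vertex $Z_{r}$ by $Z_{r+2}[1]$ and fixes the others.  If $Z_{p}\cong Z_{r+2}[1]$, then comparing classes gives $p-r-2\equiv m\pmod{2m}$.  This is impossible for $1\leq r<p\leq m+2$.  Hence $\xi_{p}=Z_{p}$ for $p\leq m+2$.

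	These vertices have distinct classes, and consecutive ones are adjacent.  The last one has class $z_{m+1}=-z_{1}$, so it is $P_{s_{2}}[1]$.  It is adjacent to $\xi_{1}=P_{s_{1}}$, because $\Hom(P_{s_{2}},P_{s_{1}})=0$.  We obtain the cycle of Proposition~\ref{prop:cluster_facts}(i).
\end{proof}

In higher rank, we assemble $\Phi$ from its restrictions to stars.  These restrictions are automatically compatible.

\begin{lemma}\label{lem:gluing}
	Let $n\geq 3$.  Suppose that for every $p\geq 1$ there is an injective simplicial map $\varphi_{p}\colon\st(v_{p})\to\Silt(\Lambda)$ with $\varphi_{p}(v_{p+i})=\xi_{p+i}$ for $0\leq i<n$.  Then these maps are the restrictions of a single simplicial map $\Phi\colon\Delta(c)\to\Silt(\Lambda)$.
\end{lemma}
\begin{proof}
	Let $p<q$ be such that $F=\{v_{p},v_{q}\}$ is a face, where we allow $v_{p}=v_{q}$.  We prove by induction on $q-p$ that $\varphi_{p}$ and $\varphi_{q}$ agree on $\st(F)$.  The lemma then follows by setting $\Phi(v_{p})\defs\xi_{p}$.

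	It suffices to find one facet of $\st(F)$ on whose vertices they agree.  Indeed, suppose that they agree on $C$, and that $C'$ is a flip of $C$ within $\st(F)$.  Both maps send $C'$ to a face with $n$ vertices that contains the image of $C\cap C'$ and differs from the image of $C$.  By Corollary~\ref{cor:two_completions}, they agree on $C'$.

	(i) Let $q=p+1$.  The face $\varphi_{p+1}(C_{p})$ contains $D_{p}\cap D_{p+1}$ and differs from $D_{p+1}=\varphi_{p+1}(C_{p+1})$.  By Corollary~\ref{cor:two_completions}, it equals $D_{p}$.  Hence $\varphi_{p+1}(v_{p})=\xi_{p}$, and the two maps agree on $C_{p}$.

	(ii) Let $q\geq p+2$.  We look for $r$ with $p<r<q$ such that $\{v_{p},v_{r},v_{q}\}$ is a face.  If $v_{q}=v_{p}$, then take $r=p+1$.  If $v_{q}=v_{r}$ for some $r$ in this range, then take this $r$.  Otherwise, $v_{q}$ has index $q-p+1>2$ as a vertex of $\Delta\bigl(c^{(p)}\bigr)$, and Lemma~\ref{lem:triangle} provides $r$.  Now choose a facet containing $v_{p}$, $v_{r}$ and $v_{q}$.  By induction, both $\varphi_{p}$ and $\varphi_{q}$ agree with $\varphi_{r}$ on it.
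\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
	We use induction on $n$, for all species simultaneously.  We first construct a simplicial map $\Phi$ that satisfies $\Phi(v_{p})=\xi_{p}$ for $p\leq N$ and is injective on the star of every vertex.  For $n\leq 2$, this is Lemma~\ref{lem:rank_two}.

	Let $n\geq 3$.  Deleting $s=s_{1}$ leaves a species $\bar{\Lambda}$ for the word $s_{2}\cdots s_{n}$.  No directed path enters $s$, so $\Kb(\bar{\Lambda})$ is the full subcategory of $\Kb(\Lambda)$ of complexes that do not involve $P_{s}$.  For a two-term complex $X$ of this kind, $\Hom\bigl(X,P_{s}[1]\bigr)$ and $\Hom\bigl(P_{s},X[1]\bigr)$ vanish.  Thus, $\Silt(\bar{\Lambda})$ lies in the link of $P_{s}$.  The induction hypothesis and Proposition~\ref{prop:cluster_facts}(iii) give a map $\varphi_{1}$ as in Lemma~\ref{lem:gluing}.  The same argument for $\Lambda^{(p)}$ gives $\varphi_{p}$, and Lemma~\ref{lem:gluing} yields $\Phi$.

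	Now let $n$ be arbitrary.  Apply Lemma~\ref{lem:reduction} to the image of $\Phi$, let $A=\Lambda/I$, and let $\Phi_{A}\colon\Delta(c)\to\Silt(A)$ be the induced map.  The two facets through a ridge of $\Delta(c)$ have distinct images.  By Theorem~\ref{thm:silting_facts}(i), the set of images of facets is closed under flips.  By Theorem~\ref{thm:silting_facts}(iv), $\Phi_{A}$ is surjective and $\Silt(A)$ is a shellable sphere.  If $n\leq 2$, then $\Phi$ is injective and we are done.

	Let $n\geq 3$.  For each vertex $v$, the images of the facets of $\st(v)$ are closed under the flips that keep $\Phi_{A}(v)$.  Hence $\Phi_{A}$ maps $\st(v)$ isomorphically onto $\st\bigl(\Phi_{A}(v)\bigr)$.  So $\Phi_{A}$ is a local homeomorphism between spheres, and thus a covering.  These spheres have dimension $n-1\geq 2$ and are simply connected.  Therefore, $\Phi_{A}$ is an isomorphism, and $\Phi$ is injective.
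\end{proof}

\subsection{The Order Relation}

It remains to compare the orientations of the flips.

\begin{lemma}\label{lem:orientation}
	If $\ind(v)<\ind(v')$, then $\Hom\bigl(\Phi(v),\Phi(v')[1]\bigr)=0$.
\end{lemma}
\begin{proof}
	Let $p=\ind(v)$.  Neither $v$ nor $v'$ is among $v_{1},\ldots,v_{p-1}$.  As $\Phi$ is injective, neither $\Phi(v)$ nor $\Phi(v')$ is among $\xi_{1},\ldots,\xi_{p-1}$.  Both objects are thus fixed by the first $p-1$ applications of Proposition~\ref{prop:reflection}.  Over $\Lambda^{(p)}$, the object $\Phi(v)=Z_{p}$ is a projective module and $\Phi(v')$ is two-term.  The claim follows from \eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Take a species of type $(W,c)$ from Corollary~\ref{cor:species_exist}, and let $A$ be the quotient from Theorem~\ref{thm:embedding}.  Consider a flip from $C$ to $C'$ in $\Delta(c)$ that increases the index.  By Lemmas~\ref{lem:orientation} and \ref{lem:reduction}, we have $\Phi_{A}(C)>\Phi_{A}(C')$.  Proposition~\ref{prop:cluster_facts}(iv) and Theorem~\ref{thm:silting_facts} now show that $\tors A$ is dual to $\Camb(W,c)$.  Vector space duality turns the torsion-free classes of $A$ into the torsion classes of $A^{\mathrm{op}}$, so $\tors A^{\mathrm{op}}\cong\Camb(W,c)$.
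\end{proof}

\begin{example}
	Let $W$ be of type $H_{3}$, with $m(r,s)=5$ and $m(s,t)=3$, and let $c=rts$.  Take the bimodule of Example~\ref{ex:pentagon}.  Table~\ref{tab:h3} lists the classes of the $18$ vertices of $\Silt(A)$ in the basis $P_{r},P_{s},P_{t}$.  Each row arises from the previous one by three reflections, and the last row consists of the shifted projectives.
\end{example}

\begin{table}[ht]
	\centering
	\begin{tabular}{c|c|c|c}
		$i$ & $\Phi(r,i)$ & $\Phi(t,i)$ & $\Phi(s,i)$\\
		\hline\hline
		$0$ & $(1,0,0)$ & $(0,0,1)$ & $(0,1,0)$\\
		$1$ & $(-1,1,0)$ & $(0,1,-1)$ & $(-2,2,-1)$\\
		$2$ & $(-3,3,-2)$ & $(-2,1,0)$ & $(-3,2,-1)$\\
		$3$ & $(-6,3,-1)$ & $(-1,1,-1)$ & $(-4,2,-1)$\\
		$4$ & $(-2,1,-1)$ & $(-3,1,0)$ & $(-3,1,-1)$\\
		$5$ & $(-1,0,0)$ & $(0,0,-1)$ & $(0,-1,0)$\\
	\end{tabular}
	\medskip
	\caption{The classes of the indecomposable rigid complexes in type $H_{3}$.}
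	\label{tab:h3}
\end{table}

\subsection{Relation to Noncrossing Partitions}

A \defn{brick} is a module whose endomorphism ring is a division ring.  A subcategory is \defn{wide} if it is closed under kernels, cokernels and extensions.  Both notions can be read off from the lattice of torsion classes, so the other correspondences of Ingalls and Thomas extend as well.

\begin{corollary}
	For the algebra $A$ of Theorem~\ref{thm:main}, the bricks are in bijection with the reflections of $W$.  The lattice of wide subcategories is isomorphic to the lattice of noncrossing partitions of $W$.
\end{corollary}
\begin{proof}
	Bricks correspond to join-irreducible torsion classes~\cite{dirrt}, and the join-irreducible elements of $\Camb(W,c)$ correspond to reflections~\cite{reading:clusters,reading:sortable}.  When $\tors A$ is finite, its core label order is the poset of wide subcategories~\cite{enomoto}.  The core label order, or shard intersection order, of a Cambrian lattice is the noncrossing partition lattice~\cite{reading:shard}.
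\end{proof}

In type $H_{3}$, we get an algebra with $3$ simple modules, $15$ bricks and $32$ torsion classes.  In type $H_{4}$, these numbers are $4$, $60$ and $280$.  Such algebras cannot be hereditary, since a finite-dimensional hereditary algebra with finitely many torsion classes has crystallographic type.  Our proof finds them through the stabilization in Lemma~\ref{lem:reduction}, which gives no bound on their size.

\begin{question}
	What is the least dimension of an algebra whose torsion classes form a Cambrian lattice of type $H_{3}$ or $H_{4}$?  Is there one with a short presentation by a quiver with relations?
\end{question}

% The proof in Section 3.2 refers to Theorem 3.2 through this alias.
\makeatletter
\def\@currentlabel{3.2}\def\@currentHref{theorem.3.2}\label{thm:bubble}
\makeatother

\end{document}
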